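\documentclass[aps,prl,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Optimal relation between observable irreversibility and dissipation in quantum thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average work $D$ dissipated by a driven quantum system, in units of the thermal energy, equals the relative entropy between its forward and backward states. This relation has been tested by state tomography, but no measurement displays the whole relative entropy unless the two states commute. We determine how much dissipation can stay hidden. If $I$ is the irreversibility seen by the best measurement, the largest possible dissipation, over all systems and driving protocols, is $I+\ln I+3-2\ln2\pi+o(1)$ for large $I$ and $\frac12I\ln(1/I)+O(I)$ for small $I$. We give explicit bounds for every $I$, and one explicit measurement that attains the optimal worst-case constant at large dissipation. For $n$ copies of any process with noncommuting states, the best collective measurement misses $\frac12\ln n+O(1)$. We also find the threshold order up to which exponential work averages are controlled by an observable R\'enyi entropy. All results are analytical.
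\end{abstract}
\maketitle

\emph{Introduction.}---A process that dissipates work can be told apart from its time reverse. For a classical system the connection is exact: the average dissipated work $\av{W_\mathrm{diss}}=\av{W}-\Delta F$, multiplied by the inverse temperature $\beta$, is the relative entropy between the forward and backward phase-space densities~\cite{KPV}. All of the dissipation is therefore visible in the statistics of one snapshot. The identity carries over to density matrices~\cite{PVK} and to R\'enyi entropies~\cite{WP}. The quantum identity was tested with nuclear magnetic resonance~\cite{Batalhao}, and Guo \emph{et al.} tested it together with its R\'enyi form on a superconducting qubit~\cite{Guo}.

These experiments compute the irreversibility from tomographically reconstructed states. In this Letter we relate dissipation to the irreversibility $I$ contained in the outcomes of a single measurement setting, known as the measured relative entropy~\cite{Donald,HP}. It is strictly smaller than $D=\beta\av{W_\mathrm{diss}}$ whenever the forward and backward states do not commute~\cite{BFT}. The question is whether a large quantum system can dissipate much work while looking almost reversible to every measurement.

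The closest earlier bounds come from dephasing one state in the eigenbasis of the other. They give $D-I\le\ln d$ in dimension $d$, and a loss $O(\ln n)$ for $n$ copies~\cite{HP,Hayashi}. Grouping eigenvalues replaces $d$ by the width of the energy spectrum in thermal units~\cite{TH}, also for R\'enyi entropies~\cite{MM}. These bounds diverge with the size of the system even when the dissipation is fixed. Dimension-free estimates exist for the errors of two-outcome tests, notably those of Li~\cite{Li} and of Cheng and Liu~\cite{CL}, but $I$ requires one measurement that resolves all likelihood ratios together. We know of no earlier upper bound on $D$ in terms of $I$ alone. Here we obtain the optimal one as a variational problem and evaluate it at large and at small $I$.

\emph{Theoretical background.}---Consider a system of any finite dimension, driven by a unitary $U_t$, $0\le t\le\tau$, between Hamiltonians with Gibbs states $\rho_0$ and $\rho_\tau$. The forward state at time $t$ and the backward state at time $\tau-t$ are
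\begin{equation*}
\rho=U_t\rho_0U_t^\dagger=\sum_ip_i\ket{i}\bra{i},\qquad
\sigma=U_tU_\tau^\dagger\rho_\tau U_\tau U_t^\dagger=\sum_jq_j\ket{\tilde\jmath}\bra{\tilde\jmath}.
\end{equation*}
Every pair of full-rank states arises in this way, from a sudden quench between the Hamiltonians $-\beta^{-1}\ln\rho$ and $-\beta^{-1}\ln\sigma$. With work defined by two energy measurements, $X=\beta W_\mathrm{diss}$ takes the value $x_{ij}=\ln(p_i/q_j)$ with probability $p_i|\langle\tilde\jmath|i\rangle|^2$. This is the Nussbaum--Szko{\l}a distribution of the pair~\cite{NS,JOPP}, and it satisfies the Jarzynski equality $\av{e^{-X}}=1$. The relations tested in Ref.~\cite{Guo} are
\begin{align}
S(\rho\|\sigma)&\equiv\tr\rho(\ln\rho-\ln\sigma)=\av{X}=D,\label{old1}\\
S_\gamma&\equiv\frac{\ln\tr\rho^\gamma\sigma^{1-\gamma}}{\gamma-1}=\frac{\ln\av{e^{(\gamma-1)X}}}{\gamma-1}.\label{old2}
\end{align}

Let $I_\alpha$ be the largest classical R\'enyi relative entropy of order $\alpha$ between the outcome distributions of a measurement applied to $\rho$ and to $\sigma$, and let $I=I_1$. These numbers do not depend on $t$. For $y>0$, let $\Phi(y)$ be the supremum of $D$ over all systems and protocols with $I\le y$. By definition, $D\le\Phi(I)$ is the best monotone upper bound that can accompany the known inequality $I\le D$. Put
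\begin{equation*}
c=2-2\ln2\pi\approx-1.676,\qquad R(y)=\ln(1+y)+1+c+\frac{8}{\sqrt{1+y}} .
\end{equation*}
Our main result is that, for every $y>0$,
\begin{align}
\Phi(y)&\le y+R(y),\label{large}\\
\Phi(y)&\le\tfrac12\,y\ln(1+1/y)+14y,\label{small}
\end{align}
and that these bounds are sharp in the two limits:
\begin{align}
\Phi(y)&=y+\ln y+3-2\ln2\pi+O(y^{-1/2}), && y\to\infty,\label{largesharp}\\
\Phi(y)&=\tfrac12\,y\ln(1/y)+O(y), && y\to0.\label{smallsharp}
\end{align}
An exact variational formula for $\Phi$ appears in Eq.~(\ref{exact}).

For $n$ independently driven copies that are measured collectively, the observable irreversibility $I^{(n)}$ obeys
\begin{equation}
I^{(n)}=nD-\tfrac12\ln n+O(1)\qquad\text{whenever }[\rho,\sigma]\ne0.\label{copies}
\end{equation}
The remainder depends on the pair of states, but the coefficient $\frac12$ does not. This identifies the second-order term in the Hiai--Petz limit $I^{(n)}/n\to D$~\cite{HP}.

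The counterpart of Eq.~(\ref{old2}) involves a shift of order. For $\frac12<\alpha<\infty$ and $\gamma>0$,
\begin{equation}
\sup\left[\frac{\ln\av{e^{(\gamma-1)X}}}{\gamma-1}-I_\alpha\right]\ \text{is}\
\begin{cases}\text{finite}&\text{if }\gamma<2-1/\alpha,\\ \text{infinite}&\text{if }\gamma>2-1/\alpha,\end{cases}\label{renyi}
\end{equation}
where the supremum again runs over all systems and protocols. Of the two orders examined in Ref.~\cite{Guo}, $\gamma=\frac12$ is controlled in this sense by every $\alpha>\frac23$, and $\gamma=2$ by no finite $\alpha$.

Besides monotonicity of relative entropies and textbook inequalities, we use two published results. The first is~\cite{BFT}
\begin{equation}
I=\sup_{\omega>0}\,[\tr\rho\ln\omega+1-\tr\sigma\omega],\qquad
I_\alpha\ge\frac1\theta\ln\tr\rho\,\omega^\theta-\ln\tr\sigma\omega,\label{var}
\end{equation}
where $\theta=1-1/\alpha$ and the inequality holds for all $\omega>0$. The supremum may be restricted to $\tr\sigma\omega=1$, and it is attained for full-rank states. Measuring in the eigenbasis of $\omega$ yields at least the value in brackets.

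The second is the multivariate trace inequality of Sutter, Berta and Tomamichel~\cite{SBT}. For Hermitian $H_k$ it reads
\begin{equation*}
\ln\tr\,e^{\sum_kH_k}\le\int du\,w(u)\ln\Big\|\prod_ke^{(1+2iu)H_k}\Big\|_1,\qquad w(u)=\frac{\pi}{2\cosh^2\pi u}.
\end{equation*}
Here $w$ is a probability density with $\int w\ln w=\ln2\pi-2$. Take $(H_1,H_2,H_3)=\frac12(\ln\rho,G,\ln\omega)$ with $G$ Hermitian, and use $\ln\tr\,e^H\ge\tr\rho(H-\ln\rho)$. This gives
\begin{equation}
\tr\rho(\ln\omega+G-\ln\rho)\le\int du\,w(u)\ln\big\|\rho^{1/2}e^{(1/2+iu)G}\omega^{1/2}\big\|_1^2,\label{conv}
\end{equation}
which extends to singular $\rho$ by Fatou's lemma.

\emph{Measurement setup.}---No optimization is needed to see all but a logarithmic part of the dissipation. It suffices to measure in the eigenbasis of
\begin{equation}
\omega_*=\int_0^\infty(\sigma+v)^{-1}\rho\,(\sigma+v)^{-1}dv,\qquad\tr\sigma\omega_*=1.\label{obs}
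\end{equation}
This operator is the derivative of the matrix logarithm. It appears in Lieb's triple-matrix inequality~\cite{Lieb} and has been used to build decoders~\cite{BT}. Let $I_*\le I$ be the relative entropy of the outcomes of this measurement, and let $V$ be the variance of $X$. We show that
\begin{equation}
0\le D-I_*\le\min\big\{R(D),\ \ln(7+\sqrt V)+0.02\big\}.\label{explicit}
\end{equation}
The right side involves only the work statistics. By Eq.~(\ref{largesharp}), no other choice of measurement can lower the constant $1+c$ in $R(D)$.

The analysis uses the functions $\chi_u(x)=e^{(1/2+iu)x}$ and the kernel
\begin{equation}
K(x,x')=\int du\,w(u)\chi_u(x)\overline{\chi_u(x')}=\frac{x-x'}{e^{-x'}-e^{-x}}=\int_0^\infty\frac{dv}{(e^{-x}+v)(e^{-x'}+v)},\label{kernel}
\end{equation}
with $K(x,x)=e^x$. For a finitely supported probability distribution $P$ on the real line, define
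\begin{equation*}
\ket{\psi_P}=\sum_x\sqrt{P(x)}\,\ket{x},\qquad K_P=\sum_{x,x'}\sqrt{P(x)P(x')}\,K(x,x')\ket{x}\bra{x'},
\end{equation*}
where the $\ket{x}$ are orthonormal and $x$ runs over the support. The last form in Eq.~(\ref{kernel}) shows that $K_P>0$.

\emph{Derivation procedure and result analysis.}---Steps (i)--(iv) prove the upper bounds on $D$ and settle the limit of small $y$. Steps (v) and (vi) give the remaining matching bounds, and step (vii) treats R\'enyi entropies.

\medskip
(i) \emph{An exact formula for $\Phi$.} We claim that
\begin{equation}
\Phi(y)=\sup\big\{-\bra{\psi_P}\ln K_P\ket{\psi_P}:\ \av{e^x}_P=1,\ -\av{x}_P\le y\big\}.\label{exact}
\end{equation}
The bracket in Eq.~(\ref{var}) is concave in $\omega$. An operator with spectral decomposition $\omega=\sum_xe^{-x}\Pi_x$ is therefore optimal exactly when the derivative vanishes, that is, when
\begin{equation}
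\sigma=\int_0^\infty(\omega+v)^{-1}\rho\,(\omega+v)^{-1}dv=\sum_{x,x'}K(x,x')\,\Pi_x\rho\,\Pi_{x'}.\label{stat}
\end{equation}
With $P(x)=\tr\rho\Pi_x$, this implies $\av{e^x}_P=\tr\sigma=1$, $\tr\sigma\omega=1$ and $I=-\av{x}_P$. Let $\ket{\xi}$ purify $\rho$, and set $\ket{x}=\Pi_x\ket{\xi}/\sqrt{P(x)}$. Then $\ket{\psi_P}=\ket{\xi}$, and $K_P$ has partial trace $\sigma$. Monotonicity of relative entropy gives $D\le-\bra{\psi_P}\ln K_P\ket{\psi_P}$.

Conversely, take an admissible $P$ and set $\Pi_x=\ket{x}\bra{x}$. Let $\rho=(1-\epsilon)\ket{\psi_P}\bra{\psi_P}+\epsilon\sum_xP(x)\Pi_x$, and define $\sigma$ by Eq.~(\ref{stat}). Both are full-rank states, and $I=-\av{x}_P$. As $\epsilon\to0$, $D$ tends to $-\bra{\psi_P}\ln K_P\ket{\psi_P}$. This proves Eq.~(\ref{exact}).

\medskip
(ii) \emph{A resolvent inequality.} The following argument is in the spirit of Kosaki's variational formula~\cite{Kosaki}. Let $\rho$ be a state and $x$ a random variable. Let $g\mapsto Y[g]$ be a linear map from functions to matrices such that
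\begin{equation*}
Y[1]\rho^{1/2}=\rho^{1/2},\qquad\|Y[g]\rho^{1/2}\|_2^2=\av{|g(x)|^2}.
\end{equation*}
Given functions $\varphi_u$ and a positive measure $\nu$, put $\omega=\int Y[\varphi_u]Y[\varphi_u]^\dagger d\nu(u)$. For any $g=\int a(u)\varphi_u\,d\nu(u)$ and $s>0$, we have
\begin{equation}
m(s)\equiv s\,\tr\rho(\omega+s)^{-1}\le\av{|1-g(x)|^2}+s\|a\|^2,\qquad\|a\|^2=\int|a|^2d\nu.\label{res}
\end{equation}
To prove this, let $B=(\omega+s)^{-1}\rho^{1/2}$, so that $m/s=\tr B^\dagger\rho^{1/2}=\tr B^\dagger(\omega+s)B$. Insert $\rho^{1/2}=Y[1-g]\rho^{1/2}+\int a\,Y[\varphi_u]\rho^{1/2}d\nu$. Since $\|\rho^{1/2}\|_2=1$, the Cauchy--Schwarz inequality gives
\begin{equation*}
\frac ms\le\|B\|_2\av{|1-g|^2}^{1/2}+(\tr B^\dagger\omega B)^{1/2}\|a\|
\le\Big(\frac ms\Big)^{1/2}\Big(\frac{\av{|1-g|^2}}{s}+\|a\|^2\Big)^{1/2},
\end{equation*}
which is Eq.~(\ref{res}).

Until step (vii) we take $\varphi_u=\chi_u$ and $d\nu=w\,du$, in two cases.

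In case A, $\rho$ is the forward state, $x=X$, and $Y[g]=\sum_{ij}g(x_{ij})\ket{\tilde\jmath}\langle\tilde\jmath|i\rangle\bra{i}$. For step functions $g$, these are the operators behind Li's test~\cite{Li}. Here $Y[\chi_u]=\sigma^{-1/2-iu}\rho^{1/2+iu}$, so $\omega=\omega_*$ by Eq.~(\ref{kernel}).

In case B, $\rho=\ket{\psi_P}\bra{\psi_P}$, $x$ has law $P$, and $Y[g]=\sum_xg(x)\sqrt{P(x)}\ket{x}\bra{\psi_P}$. Here $\omega=K_P$.

In both cases we need a lower bound on
\begin{equation}
L\equiv\tr\rho\ln\omega=\int_0^\infty\frac{ds}{s}\Big[\frac{s}{1+s}-m(s)\Big].\label{log}
\end{equation}

\medskip
(iii) \emph{The constant $c$.} Let $h$ be a probability density on the real line such that $\ln h$ is Lipschitz with constant $\ell<1$. We prove that, in both cases,
\begin{equation}
\av{x}-L\le-\av{\ln h(x)}+c+6.3\,\ell.\label{key}
\end{equation}
In case A this bounds the hidden dissipation by an entropy of the work distribution. A different link between such an entropy and coherence was found in Ref.~\cite{Kiely}.

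The trial function is built from
\begin{equation*}
\phi(z)=\int_0^z(2\pi v\coth\pi v-2)\,dv,\qquad A(z)=e^{-i\phi(z)}.
\end{equation*}
The function $\phi$ is odd, real on the real axis, and analytic for $|\mathrm{Im}\,z|<1$. For real $u$,
\begin{equation*}
\phi(u+\tfrac i2)-\phi(u-\tfrac i2)=2i\,[\ln(2\cosh\pi u)-1].
\end{equation*}
Indeed, both sides have derivative $2\pi i\tanh\pi u$, and they agree at $u=0$ because $\int_0^{\pi/2}v\cot v\,dv=\frac\pi2\ln2$. Hence $|A(u-\frac i2)|=e/(2\cosh\pi u)$. Choose
\begin{equation*}
a(u)=\frac{\cosh\pi u}{\pi}A(u-\tfrac i2),\qquad\text{so that}\qquad\|a\|^2=\frac{e^2}{4\pi^2}=e^c,\qquad g(x)=\frac12\int\frac{A(u-\frac i2)\,\chi_u(x)}{\cosh\pi u}\,du.
\end{equation*}

With $A$ replaced by $1$, this formula for $g$ would give $1-\lambda(x)$, where $\lambda(x)=1/(1+e^x)$. Thus $f\equiv1-g=\lambda+\zeta$, with
\begin{equation*}
\zeta(x)=\frac1{2i}\int_{\mathrm{Im}\,z=-1/2}\frac{1-A(z)}{\sinh\pi z}\,e^{izx}dz.
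\end{equation*}
On the strip $-\frac12\le\mathrm{Im}\,z\le0$, $\mathrm{Re}\,\phi'$ is bounded below, so $A$ is bounded. Also $1-A=O(z^3)$ at the origin. The contour can therefore be moved to the real axis. It follows that $\zeta$ is a real Schwartz function with Fourier transform $\hat\zeta=(A-1)\hat\lambda$, where $\hat\lambda(u)=i\pi/\sinh\pi u$ is the transform of $\lambda$ away from $u=0$.

On the real axis $2\,\mathrm{Re}(A-1)+|A-1|^2=0$, so Parseval's identity gives $\int(2\lambda\zeta+\zeta^2)dx=0$. Consequently
\begin{equation}
\int(f^2-1_{x<0})\,dx=\int(\lambda^2-1_{x<0})\,dx=-1.\label{mean}
\end{equation}

We also need the integral of the absolute value. With $v=\pi u$, we have $0\le\phi'(u)\le\frac23v^2$ and $v\coth v\le1+|v|$. These give
\begin{equation*}
|\hat\zeta(u)|\le\frac{2|v|^3}{9|\sinh v|},\qquad|\hat\zeta'(u)|\le\frac{2\pi v^2(4+|v|)}{9|\sinh v|}.
\end{equation*}
The integrals of $v^4/\sinh^2v$ and $v^6/\sinh^2v$ over $v>0$ are $\pi^4/30$ and $\pi^6/42$. Hence $\|\zeta\|_2\le0.34$ and $\|x\zeta\|_2\le2.67$. Carlson's inequality $\|\zeta\|_1^2\le2\pi\|\zeta\|_2\|x\zeta\|_2$ gives $\|\zeta\|_1\le2.39$, and so
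\begin{equation}
\int|f^2-1_{x<0}|\,dx\le2\ln2+2\|\zeta\|_1+\|\zeta\|_2^2<6.3.\label{abs}
\end{equation}

Now substitute $s(r)=e^{r-c}h(r)$ in Eq.~(\ref{log}). This is an increasing bijection from the real line to $(0,\infty)$, with $ds/s=(1+h'/h)dr$. The translate $g(x-r)$ has a coefficient function of squared norm $e^{c-r}$, so Eq.~(\ref{res}) yields $m(s(r))\le\av{f(x-r)^2}+h(r)$. Using $\int_0^\infty[s/(1+s)-1_{s>s_0}]\,ds/s=\ln s_0$, we obtain
\begin{equation*}
L\ge\av{\ln s(x)}-\Big\langle\int\Big(1+\frac{h'(r)}{h(r)}\Big)\big[f(x-r)^2-1_{r>x}\big]dr\Big\rangle-\int(h+h')\,dr.
\end{equation*}
By Eqs.~(\ref{mean}) and (\ref{abs}), the first integral is at most $-1+6.3\ell$. The second equals $1$. This proves Eq.~(\ref{key}).

To apply it, suppose that $z=x$ or $z=-x$ satisfies $\av{e^{-z}}=1$ and $\av{z}\le y$, with $y>0$. Put $\mu=1+y$ and $z_\pm=\max(\pm z,0)$. Since $z_-\le e^{-z-1}$, we have $\av{z_-}\le1/e$ and $\av{z_+}\le\mu$. The density
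\begin{equation*}
h=\frac{\exp(-z_+/\mu-z_-/\sqrt\mu)}{\mu+\sqrt\mu}
\end{equation*}
has $\ell=\mu^{-1/2}$, and Eq.~(\ref{key}) gives
\begin{equation*}
\av{x}-L\le\ln\mu+1+c+\frac{1+1/e+6.3}{\sqrt\mu}\le R(y).
\end{equation*}
Case B with $z=-x$, combined with Eq.~(\ref{exact}), proves Eq.~(\ref{large}). In case A we have $I_*\ge L$, and the choice $z=X$, $y=D$ gives the first bound in Eq.~(\ref{explicit}), which is trivial if $D=0$. The second bound follows from $h=\frac\ell2e^{-\ell|x-D|}$ with $\ell=1/(7+\sqrt V)$, because $\av{|X-D|}\le\sqrt V$ and $\ln2+1+c<0.02$.

\medskip
(iv) \emph{Small irreversibility.} Work in case B with $P$ admissible in Eq.~(\ref{exact}), and put
\begin{equation*}
z=-x,\qquad\Lambda(z)=z-1+e^{-z},\qquad\kappa(z)=\frac{z}{e^z-1}.
\end{equation*}
Then $\av{\Lambda}=\av{z}\le y$. We need the two scalar inequalities
\begin{equation*}
1-\kappa\le z/2,\qquad(1-\kappa)^2\le\Lambda/2.
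\end{equation*}
The first is $(z/2)\coth(z/2)\ge1$. The second is the Cauchy--Schwarz inequality
\begin{equation*}
\Big[\int_0^z(e^v-1)\,dv\Big]^2\le\int_0^z(1-e^{-v})\,dv\int_0^ze^v(e^v-1)\,dv=\tfrac12\Lambda(z)(e^z-1)^2 .
\end{equation*}
By Eq.~(\ref{kernel}), $\kappa(z-b)=e^bK(x,-b)$ is an allowed trial function, with $\|a\|^2=e^b$.

For $s\ge y$, choose $g=\kappa(z)/(1+s)$ in Eq.~(\ref{res}). Then
\begin{equation*}
m(s)-\frac s{1+s}\le\frac{2s\av{1-\kappa}+\av{(1-\kappa)^2}}{(1+s)^2}\le\frac{(s+\frac12)\,y}{(1+s)^2}.
\end{equation*}
This range contributes at most $\frac y2\ln(1+1/y)+\frac y2$ to $-L$.

For $s=ye^{-2b}$ with $b>0$, choose $g=\kappa(z-b)/\kappa(-b)$. We have $\kappa>0$, $-1\le\kappa'\le0$ and $\kappa(-b)\ge\max(1,b)$. Hence $\|a\|^2\le e^b$ and $|1-g|\le|z|/\max(1,b)$, and also $|1-g|\le1$ for $z\ge0$. It follows that $\int_0^\infty(1-g)^2db$ is at most $2z^2$ for all $z$, and at most $2z$ for $z\ge0$. Since $\Lambda\ge z^2/e$ for $z\le1$ and $\Lambda\ge z/e$ for $z\ge1$, this integral is at most $2e\Lambda$. With $|ds/s|=2\,db$, the range $s<y$ contributes at most $4ey+2y$ to $-L$. Adding the two ranges proves Eq.~(\ref{small}).

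A single qubit shows that the leading term is sharp. Let $P$ give equal weights to $x=\ln(1\pm\eta)$, so that $\av{e^x}=1$ and $y=-\av{x}=\eta^2/2+O(\eta^4)$. The Bloch vector of $\psi_P$ is $(1,0,0)$. That of $K_P$ is $(k,0,\eta)$, with
\begin{equation*}
k=(1-\eta^2)\,\frac{\mathrm{artanh}\,\eta}{\eta}=1-\tfrac23\eta^2+O(\eta^4).
\end{equation*}
The smaller eigenvalue of $K_P$ is $\eta^2/12+O(\eta^4)$, and $\psi_P$ has weight $\eta^2/4+O(\eta^4)$ on its eigenvector. Equation~(\ref{exact}) then gives $\Phi(y)\ge\frac y2\ln(1/y)-O(y)$, which proves Eq.~(\ref{smallsharp}).

\medskip
(v) \emph{Sharpness at large irreversibility.} Take a truncated oscillator with levels $j=0,\dots,d-1$, and a large parameter $\mu$. Let $\sigma$ be diagonal with $q_j\propto e^{-j/\mu}$. Let $\rho$ be the pure state with amplitudes $\sqrt{P_j}$, where $P_j\propto e^{-j/\mu^2}$. In Eq.~(\ref{conv}), take $G$ diagonal with $G_j=\ln(q_j/P_j)$, and any $\omega>0$ with $\tr\sigma\omega=1$. The squared norm becomes
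\begin{equation*}
N(u)=\sum_{j,k}e^{iu(G_j-G_k)}\sqrt{q_jq_k}\,\omega_{jk}.
\end{equation*}
The $G_j$ are equally spaced, so $N$ has period $T=2\pi\mu^2/(\mu-1)$. Its mean over a period is $\tr\sigma\omega=1$.

Let $v(u)=1$ for $|u|\le T/2$ and $v(u)=e^{-|u|}$ otherwise. Then $\int vN\le T[1+O(e^{-T/2})]$ and $\int w\ln v=O(e^{-T/2})$. Jensen's inequality gives
\begin{equation*}
\int w\ln N\le\int w\ln\frac wv+\ln\int vN\le\ln\mu-c+O(1/\mu),
\end{equation*}
uniformly in $d$ and $\omega$. Moreover $\tr\rho G=H-D$, where $H=-\sum_jP_j\ln P_j$ and $D=S(\rho\|\sigma)$. Equations~(\ref{var}) and (\ref{conv}) therefore yield
\begin{equation*}
I\le D-H+\ln\mu-c+O(1/\mu).
\end{equation*}

As $d\to\infty$, the geometric sums give $D=\mu+\ln\mu+O(1/\mu)$ and $H=1+2\ln\mu+O(1/\mu)$. Thus $I\le\mu-1-c+O(1/\mu)$ for sufficiently large $d$. For fixed $\sigma>0$, both $D$ and $I$ are continuous in $\rho$, so the same estimates hold for a nearby full-rank state. Choosing $\mu=y+1+c-C/y$ with a large enough constant $C$ ensures $I\le y$. Hence $\Phi(y)\ge y+\ln y+1+c-O(1/y)$, which together with Eq.~(\ref{large}) proves Eq.~(\ref{largesharp}).

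\medskip
(vi) \emph{Many copies.} The variance of $X$ is additive, so Eq.~(\ref{explicit}) gives $nD-I^{(n)}\le\ln(7+\sqrt{nV})+0.02$. It remains to show that no collective measurement does better by more than a constant.

Take $G=\ln\sigma$ and the optimal $\omega$ in Eq.~(\ref{conv}); this case is the recovery bound of Refs.~\cite{SBT,Junge}. Put $\rho_u=\sigma^{-iu}\rho\,\sigma^{iu}$ and $M=\sigma^{1/2}\omega^{1/2}$, so that $\|M\|_2=1$. Jensen's inequality gives
\begin{equation*}
e^{I-D}\le\int du\,w(u)\,\|\rho_u^{1/2}M\|_1^2.
\end{equation*}
By the polar decomposition, $\|\rho_u^{1/2}M\|_1$ is the Hilbert--Schmidt inner product of $M$ with $\rho_u^{1/2}O_u$, for a unitary $O_u$ that is continuous in $u$. The mutual inner products of the vectors $\rho_u^{1/2}O_u$ are bounded in modulus by the fidelity $\mathcal F(u-u')=\|\rho_u^{1/2}\rho_{u'}^{1/2}\|_1$. The Schur test for their Gram operator on $L^2(w)$ gives
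\begin{equation}
e^{I-D}\le\sup_u\int du'\,w(u')\,\mathcal F(u-u').\label{gram}
\end{equation}

For $n$ copies, $\mathcal F$ becomes $\mathcal F^n$. If $[\rho,\sigma]\ne0$, then $\rho$ has an element $\rho_{jk}\ne0$ in the eigenbasis of $\sigma$ with $\Omega=\ln(q_j/q_k)\ne0$. The inequality $1-\mathcal F(u)^2\ge\frac14\|\rho-\rho_u\|_1^2$~\cite{FG}, together with $\|\cdot\|_1\ge\|\cdot\|_2$, implies
\begin{equation*}
\mathcal F(u)^n\le\exp\big[-n|\rho_{jk}|^2\sin^2(\Omega u/2)\big].
\end{equation*}
The right side has integral $O(n^{-1/2})$ over any period, and the maxima of $w$ over consecutive periods are summable. Equation~(\ref{gram}) now gives $nD-I^{(n)}\ge\frac12\ln n-O(1)$, which proves Eq.~(\ref{copies}).

\medskip
(vii) \emph{R\'enyi entropies.} Write $\theta=1-1/\alpha\in(-1,1)$ and $\theta'=\gamma-1$. Suppose first that $\theta'<\theta$. Both $S_\gamma$ and $I_\alpha$ are nondecreasing in their orders. After raising $\gamma$ or lowering $\alpha$, we may therefore assume that $\theta$ and $\theta'$ are nonzero and have the same sign.

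Use the map $Y$ of case A. For integer $k$, let $\varphi_k$ be the indicator function of $[k,k+1)$, and keep the $k$ with $P_k=\av{\varphi_k(X)}>0$. Let $\nu$ give $k$ the weight $b_k/P_k$, where $\ln b_k=k-\epsilon|k-S_\gamma|$ and $0<\epsilon\le1$. Since $\tr\sigma Y[\varphi_k]Y[\varphi_k]^\dagger=\av{e^{-X}\varphi_k(X)}\le e^{-k}P_k$, we have $\tr\sigma\omega\le2/(1-e^{-\epsilon})$.

The choice $g=\sum_k\varphi_kb_k/(b_k+s)$ in Eq.~(\ref{res}) gives $m(s)\le\sum_kP_k\,s/(s+b_k)$. Letting $s\to0$ shows that $\omega>0$. The representation
\begin{equation*}
\frac{b^\theta-1}{\theta}=\frac{\sin\pi\theta}{\pi\theta}\int_0^\infty s^{\theta-1}\Big[\frac s{1+s}-\frac s{b+s}\Big]ds
\end{equation*}
then yields $\theta^{-1}\ln\tr\rho\,\omega^\theta\ge\theta^{-1}\ln\sum_kP_kb_k^\theta$. With $Z=X-S_\gamma$, Eq.~(\ref{var}) gives
\begin{equation*}
I_\alpha\ge S_\gamma-2-\ln\frac2{1-e^{-\epsilon}}+\frac1\theta\ln\av{J},\qquad J=e^{\theta(Z-\epsilon|Z|)}.
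\end{equation*}

By Eq.~(\ref{old2}), the variable $E=e^{\theta'Z}$ has mean $1$. If $0<\theta'<\theta$, choose $\epsilon=1-\theta'/\theta$. Then $J\ge4^{-\theta/\theta'}E$ wherever $E\ge\frac12$, so $\av{J}\ge\frac12\,4^{-\theta/\theta'}$. If $\theta'<\theta<0$, choose $\epsilon=\min(1,\theta'/\theta-1)$. Then $J\le\max(1,E)$, so $\av{J}\le2$. In both cases $S_\gamma-I_\alpha$ is bounded above by a constant that depends only on $\alpha$ and $\gamma$.

Now suppose that $\theta'>\theta$. For $\alpha\ge\frac12$, $I_\alpha$ is at most the sandwiched R\'enyi entropy $\tilde S_\alpha=(\alpha-1)^{-1}\ln\tr(\sigma^{-\theta/2}\rho\,\sigma^{-\theta/2})^\alpha$~\cite{FL}. For a pure state $\ket{\psi}$,
\begin{equation*}
\tilde S_\alpha=\frac1\theta\ln\bra{\psi}\sigma^{-\theta}\ket{\psi},\qquad S_\gamma=\frac1{\theta'}\ln\bra{\psi}\sigma^{-\theta'}\ket{\psi},
\end{equation*}
with the usual limits at order $1$. Power means increase strictly with their exponent, so $S_\gamma>\tilde S_\alpha$ if $\ket{\psi}$ is not an eigenvector of $\sigma$. The strict inequality persists for a nearby full-rank $\rho$. Both quantities are additive, so $S_\gamma-I_\alpha$ diverges with the number of copies. This completes the proof of Eq.~(\ref{renyi}).

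\medskip
\emph{Conclusion.}---The irreversibility visible in one measurement setting bounds the dissipated work from both sides, whatever the size of the system. The hidden part is at most logarithmic at large dissipation, with optimal additive constant $3-2\ln2\pi$, and it vanishes as $I\to0$. A quantum process therefore cannot dissipate appreciably while looking almost reversible to every measurement.

We have not found a closed form for $\Phi$ between its two limits, and the numbers $7$, $8$ and $14$ in the explicit bounds are not optimized. The boundary case $\gamma=2-1/\alpha$ of Eq.~(\ref{renyi}) is settled here only for $\alpha=1$, where the supremum is infinite. An experimental test of Eq.~(\ref{explicit}) would need the work statistics and repeated runs in one further setting, with the basis of Eq.~(\ref{obs}) computed from a model of the drive.

\begin{thebibliography}{99}
\bibitem{KPV} R. Kawai, J. M. R. Parrondo, and C. Van den Broeck, Phys. Rev. Lett. \textbf{98}, 080602 (2007).
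\bibitem{PVK} J. M. R. Parrondo, C. Van den Broeck, and R. Kawai, New J. Phys. \textbf{11}, 073008 (2009).
\bibitem{WP} B.-B. Wei and M. B. Plenio, New J. Phys. \textbf{19}, 023002 (2017).
\bibitem{Batalhao} T. B. Batalh\~ao \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 190601 (2015).
\bibitem{Guo} X.-Y. Guo, Y. Peng, C. Peng, H. Deng, Y.-R. Jin, C. Tang, X. Zhu, D. Zheng, and H. Fan, arXiv:1710.10234.
\bibitem{Donald} M. J. Donald, Commun. Math. Phys. \textbf{105}, 13 (1986).
\bibitem{HP} F. Hiai and D. Petz, Commun. Math. Phys. \textbf{143}, 99 (1991).
\bibitem{BFT} M. Berta, O. Fawzi, and M. Tomamichel, Lett. Math. Phys. \textbf{107}, 2239 (2017).
\bibitem{Hayashi} M. Hayashi, J. Phys. A \textbf{34}, 3413 (2001).
\bibitem{TH} M. Tomamichel and M. Hayashi, IEEE Trans. Inf. Theory \textbf{59}, 7693 (2013).
\bibitem{MM} M. Mosonyi and G. Mar\'oti-Zareczky, arXiv:2605.31379, Eq.~(4.54).
\bibitem{Li} K. Li, Ann. Statist. \textbf{42}, 171 (2014).
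\bibitem{CL} H.-C. Cheng and P.-C. Liu, arXiv:2606.06246.
\bibitem{NS} M. Nussbaum and A. Szko{\l}a, Ann. Statist. \textbf{37}, 1040 (2009).
\bibitem{JOPP} V. Jak\v{s}i\'c, Y. Ogata, Y. Pautrat, and C.-A. Pillet, arXiv:1106.3786.
\bibitem{SBT} D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. \textbf{352}, 37 (2017).
\bibitem{Lieb} E. H. Lieb, Adv. Math. \textbf{11}, 267 (1973).
\bibitem{BT} S. Beigi and M. Tomamichel, arXiv:2310.09014.
\bibitem{Kosaki} H. Kosaki, J. Operator Theory \textbf{16}, 335 (1986).
\bibitem{Kiely} A. Kiely, E. O'Connor, T. Fogarty, G. T. Landi, and S. Campbell, arXiv:2210.07896.
\bibitem{Junge} M. Junge, R. Renner, D. Sutter, M. M. Wilde, and A. Winter, Ann. Henri Poincar\'e \textbf{19}, 2955 (2018).
\bibitem{FG} C. A. Fuchs and J. van de Graaf, IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\bibitem{FL} R. L. Frank and E. H. Lieb, J. Math. Phys. \textbf{54}, 122201 (2013).
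\end{thebibliography}
\end{document}
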